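# A linear-algebra proof of the Liu–Xing field-size bound for maximally recoverable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xing constructed maximally recoverable local reconstruction codes with $n$ local groups of bounded size and $h$ global parities over fields of size $O(n^{h-2+1/(h-1)})$, and $O(n^3)$ when $h=5$. Their proof imports the Yekhanin–Dumer codes, whose analysis uses dimension theory and Bézout's theorem, and Dumer's codes of distance six. We give a short, self-contained proof that uses only linear algebra and basic facts about finite fields. One determinant replaces the algebraic geometry. The resulting field size is also polynomial, rather than exponential, in the group size.

## 1. The theorem and its history

Split $N=nr$ coordinates into $n$ groups of size $r$. Let $1\le\delta<r$ and $k=N-n\delta-h$. Following [LX], an $[N,k]$ linear code over $\mathbb F_\ell$ is an **$(N,r,h,\delta)_\ell$-MR code** if:

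- **(M1)** its projection to each group is an $[r,r-\delta,\delta+1]$ MDS code;
- **(M2)** puncturing any $\delta$ positions in each group leaves an $[N-n\delta,k,h+1]$ MDS code.

Condition (M1) forces $k\ge r-\delta$, which we assume throughout. Put
$$
\gamma(h)=h-2+\frac1{h-1}\quad(h\ne5),\qquad \gamma(5)=3 .
$$

**Theorem.** *For each $h\ge2$ there is a constant $C=C(h)$ with the following property. Let $n,r,\delta$ be as above. Let $q\ge r$ be a prime power of characteristic greater than $h-2$; for $h=5$, any characteristic is allowed. Then there is an explicit $(nr,r,h,\delta)_\ell$-MR code, with $\ell$ a power of $q$, such that*
$$
\ell\le q^{C}n^{\gamma(h)} .
$$

Fix a prime $p>h-2$ and let $q$ be the least power of $p$ with $q\ge r$. Then $q<pr$, so for fixed $h$,
$$
\ell=O(n^{\gamma(h)})\ \text{ if } r=O(1),\qquad
\ell\le n^{\gamma(h)+o(1)}\ \text{ if } r=n^{o(1)} .
$$
Since $3<13/4$, this contains all three parts of the main theorem of Liu and Xing [LX, Theorem 4.3]. They state the second bound for $r=o(\log n/\log\log n)$.

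### Previous results and proofs

For general parameters, Gopi and Guruswami [GG] obtain $\ell=O(\max\{n,r\})^{\min\{h,r-\delta\}}$; see also [CMST] and the survey [BG]. For fixed $h$ and arbitrary bounded $r$ and $\delta$, the best exponent I know of is the exponent $\gamma(h)$ of [LX]. Its proof has three parts.

1. A reduction, through subspace direct sum systems and block codes, to linear codes of distance $h+1$.
2. The codes of Yekhanin and Dumer [YD], whose parity checks are power sums and a norm. The key step counts the solutions of a polynomial system. It uses the Jacobian bound on the local dimension of a variety and the isolated-point form of Bézout's theorem. Yekhanin's recent, shorter account of this step [Y, §3] uses the same two tools. (The improved codes of [Y] are nonlinear, so the reduction does not apply to them.)
3. For $h=5$, the codes of Dumer [D]. Danev and Olsson [DO] later gave simpler cyclic codes with the same exponent.

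### What is new

The main simplification is in part 2. I keep from [YD] the use of power sums and a norm, the affine normalization, and the idea of counting Galois conjugates. There are two changes.

- **No algebraic geometry is needed.** Lemma 1 bounds the number of conjugates by writing down one polynomial for each and observing that these polynomials are linearly independent.
- **No second field structure is needed.** In [YD] the locator field has prime degree, so it must be embedded linearly in another field before the norm is taken. Here the normalized solutions all lie in a subfield, and we take the ordinary norm to that subfield.

The determinant in Lemma 1 is the classical Bezoutian, or determinant of divided differences, and the independence argument is the usual diagonal criterion. The contribution is their use here.

Parts 1 and 3 get short direct proofs built from known ingredients, which are credited where they appear. No cited result is used in any proof. As a by-product, the factor $r^{O(r)}$ in [LX] becomes $r^{O_h(1)}$ for every $\delta$.

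We use the convention $0^0=1$ and the Vandermonde fact:

> **(V)** If $x_1,\dots,x_m$ are distinct and $\sum_i c_ix_i^j=0$ for $0\le j<m$, then every $c_i$ is zero.

## 2. The key lemma

**Lemma 1.** *Let $t\ge1$ and let $F$ be a finite field of characteristic greater than $t$. Let $c_1,\dots,c_t\in F$ be nonzero, and let $z_1,\dots,z_t$ be distinct elements of a finite extension of $F$. If*
$$
\sum_{i=1}^t c_iz_i^j\in F\qquad(1\le j\le t),
$$
*then $[F(z_1,\dots,z_t):F]\le t^t$.*

*Proof.* Let $Z$ be the set of Galois conjugates over $F$ of the tuple $(z_1,\dots,z_t)$, so that $|Z|=[F(z_1,\dots,z_t):F]$. Every $w\in Z$ has distinct coordinates, and the sums $\sum_i c_iw_i^j$ for $1\le j\le t$ do not depend on $w\in Z$. For $w\in Z$ define
$$
P_w(X_1,\dots,X_t)=\det\left(\frac{X_i^j-w_i^j}{X_i-w_i}\right)_{1\le j,i\le t}.
$$
The entries of column $i$ are polynomials in $X_i$ of degree less than $t$. Hence $P_w$ has degree less than $t$ in each variable, and such polynomials form a space of dimension $t^t$.

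At $X=w$,
$$
P_w(w)=\det\big(jw_i^{j-1}\big)=t!\prod_{i<i'}(w_{i'}-w_i)\ne0 .
$$
At any other point $y\in Z$, the matrix annihilates the nonzero column vector $\big(c_i(y_i-w_i)\big)_i$, because its product with row $j$ is $\sum_i c_i(y_i^j-w_i^j)=0$. So $P_w(y)=0$.

The polynomials $P_w$ are therefore linearly independent, and $|Z|\le t^t$. ∎

## 3. Large $h$-wise independent families

A family of vectors is *$h$-wise independent over $F$* if every subfamily of at most $h$ vectors is linearly independent over $F$.

**Lemma 2.** *Let $h\ge2$, $t=h-2$ and $D=(t^t)!$. Let $F\subseteq K\subseteq E$ be finite fields of characteristic greater than $t$, with $D\mid[K:F]$ and $[E:K]=h-1$. Let $\operatorname{Nm}:E\to K$ be the norm. Then the vectors*
$$
v(x)=\big(1,\ x,\dots,x^t,\ \operatorname{Nm}(x)\big)\in F\times E^t\times K\qquad(x\in E)
$$
*are $h$-wise independent over $F$.*

*Proof.* Since $|E|\ge2^{h-1}\ge h$, it suffices to consider exactly $h$ distinct elements $x_1,\dots,x_h$. Suppose that $\sum_i c_iv(x_i)=0$, with $c_i\in F$ not all zero. Then $\sum_i c_if(x_i)=0$ for every $f\in E[X]$ of degree at most $h-2$. By (V), all $h$ coefficients $c_i$ are nonzero.

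Write $x_i=a+bz_i$, where $a=x_h$ and $b=x_{h-1}-x_h\ne0$. The $z_i$ are distinct, with $z_{h-1}=1$ and $z_h=0$. Taking $f=((X-a)/b)^j$ gives
$$
\sum_{i=1}^h c_iz_i^j=0\qquad(0\le j\le h-2).\tag{1}
$$
Thus $\sum_{i=1}^t c_iz_i^j=-c_{h-1}\in F$ for $1\le j\le t$. By Lemma 1, the $z_i$ generate an extension of $F$ of degree at most $t^t$; for $t=0$ this is trivial. That degree divides $D$, so every $z_i$ lies in $K$.

It follows that $\operatorname{Nm}(x_i)=g(z_i)$, where
$$
g(X)=\prod_{\sigma\in\operatorname{Gal}(E/K)}\big(\sigma(a)+\sigma(b)X\big)
$$
has degree $h-1$ and leading coefficient $\operatorname{Nm}(b)\ne0$. The last coordinate of the dependency, together with (1), gives
$$
0=\sum_i c_ig(z_i)=\operatorname{Nm}(b)\sum_i c_iz_i^{h-1}.
$$
So (1) also holds for $j=h-1$, contradicting (V). ∎

The next lemma is needed only to lower the exponent from $13/4$ to $3$ when $h=5$. To my knowledge, its vectors are the parity-check columns of the cyclic code of [DO], and I claim no novelty for it. The proof is a product argument in the style of van Lint and Wilson [vLW].

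**Lemma 3.** *Let $F$ be a subfield of $\mathbb F_Q$, where $Q\ge3$. Let $U$ be the subgroup of $\mathbb F_{Q^6}^*$ of order $Q^2-Q+1$. Then the vectors*
$$
(1,x)\in F\times\mathbb F_{Q^6}\qquad(x\in U)
$$
*are $5$-wise independent over $F$.*

*Proof.* For $x\in U$ write $y=x^Q$. Since $x^{Q^2}=y/x$, repeatedly taking $Q$-th powers gives
$$
x,\quad y,\quad y/x,\quad 1/x,\quad 1/y,\quad x/y.\tag{2}
$$

*Claim: for $a,b,d\in\mathbb F_{Q^6}$ not all zero, $a+bx+dy$ vanishes for at most two $x\in U$.*

Suppose it vanishes for three. Let a bar denote the $Q^3$-th power. Each of the three satisfies $a+bx=-dy$, hence also $\bar a+\bar b/x=-\bar d/y$. Multiplying these equations gives
$$
(a+bx)(\bar ax+\bar b)-d\bar d\,x=0 .
$$
A polynomial of degree at most two with three roots is zero, so its constant term $a\bar b$ is zero. If $a=0$, the original equation becomes $b+dx^{Q^2}=0$. If $b=0$, it becomes $a+dx^Q=0$. Either equation has at most one solution, which proves the claim.

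Now $|U|\ge5$, so suppose that $\sum_{i=1}^5c_i(1,x_i)=0$ with distinct $x_i\in U$ and $c_i\in F$. Taking $Q$-th powers shows that $\sum_i c_if(x_i)=0$ for $f=1$ and for each function $f$ in (2). By linearity, the same holds for every product
$$
f=(a+bx+dy)(a'+b'/x+d'/y).
$$
Choose nonzero coefficient triples so that the first factor vanishes at $x_2,x_3$ and the second at $x_4,x_5$. By the claim, neither factor vanishes at $x_1$; for the second factor, apply the claim to the elements $1/x_i\in U$. Hence $c_1=0$. By symmetry, every $c_i$ is zero. ∎

## 4. The code

Let $q\ge r$ and $F=\mathbb F_{q^h}$. Let $L$ be a finite extension of $F$, and let $v_1,\dots,v_n\in L$ be $h$-wise independent over $F$. Choose distinct $a_1,\dots,a_r\in\mathbb F_q$ and a basis $\theta_0,\dots,\theta_{h-1}$ of $F$ over $\mathbb F_q$. Put
$$
\beta_j=\sum_{s=0}^{h-1}a_j^{\delta+s}\theta_s\in F .
$$
Let $\mathcal C$ consist of the arrays $(y_{ij})\in L^{n\times r}$ that satisfy
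$$
\sum_j a_j^s\,y_{ij}=0\qquad(1\le i\le n,\ \ 0\le s<\delta),\tag{3}
$$
$$
\sum_{i,j}(\beta_jv_i)^{q^s}y_{ij}=0\qquad(0\le s<h).\tag{4}
$$
The groups are the rows of the array. Global checks of the Moore form (4) appear in [GHJY] and are also used in [LX]. The idea of forming $\beta_j$ from the next $h$ Vandermonde rows is taken from [CMST, GG].

**Lemma 4.** *$\mathcal C$ is an $(nr,r,h,\delta)_{|L|}$-MR code.*

*Proof.* Let $S$ be a set of $n\delta+h$ positions with at least $\delta$ in each group. We first show that no nonzero codeword is supported in $S$.

By (V), the equations (3) have rank $n\delta$ on $S$. So their solutions over $\mathbb F_q$ supported in $S$ form a space $W$ of dimension $h$. A basis $w^{(1)},\dots,w^{(h)}$ of $W$ is also a basis for their solutions over $L$ supported in $S$. Define the $\mathbb F_q$-linear map
$$
\varphi:W\to L,\qquad \varphi(w)=\sum_i\Big(\sum_j\beta_jw_{ij}\Big)v_i .
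$$

This map is injective. Indeed, suppose $\varphi(w)=0$. By (V), $w$ vanishes on each group that has exactly $\delta$ positions in $S$. At most $h$ groups remain, so the independence of the $v_i$ gives $\sum_j\beta_jw_{ij}=0$ for every $i$. Expanding in the basis $(\theta_s)$ and using (3), we get
$$
\sum_j a_j^sw_{ij}=0\qquad(0\le s<\delta+h).
$$
Each group has at most $\delta+h$ positions in $S$, so $w=0$ by (V).

A codeword supported in $S$ has the form $\sum_m\lambda_mw^{(m)}$ with $\lambda_m\in L$. The entries of $w^{(m)}$ lie in $\mathbb F_q$, so (4) reads
$$
\sum_{m=1}^h\lambda_m\,\varphi(w^{(m)})^{q^s}=0\qquad(0\le s<h).
$$
This square system is nonsingular. Otherwise, a relation among its rows would give a nonzero polynomial $\sum_{s<h}\mu_sX^{q^s}$, of degree at most $q^{h-1}$, that vanishes on all $q^h$ elements of $\varphi(W)$. So the codeword is zero.

Thus the $n\delta+h$ checks (3) and (4) restrict to an invertible matrix on every such $S$. Hence $\dim\mathcal C=k$, and the complement of $S$ is an information set. In other words, every set of $k$ positions with at most $r-\delta$ in each group is an information set. This gives (M2).

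Since $k\ge r-\delta$, any $r-\delta$ positions in one group extend to such a set. So the projection of $\mathcal C$ to that group has dimension at least $r-\delta$. It lies in the $[r,r-\delta,\delta+1]$ code defined by (3), and therefore equals it. This gives (M1). ∎

## 5. Proof of the Theorem

Let $F=\mathbb F_{q^h}$. Choosing a basis identifies any $F$-vector space of finite dimension $m\ge1$ with the extension of $F$ of degree $m$. By Lemma 4, it therefore suffices to find $n$ vectors that are $h$-wise independent in an $F$-space of size $\ell\le q^Cn^{\gamma(h)}$.

**Case $h\ne5$.** Apply Lemma 2 with $[K:F]=Du$, where $u\ge1$ is least such that $|E|=|F|^{(h-1)Du}\ge n$. Then $|E|\le|F|^{(h-1)D}n$. Keep any $n$ of the vectors. Their ambient space has size
$$
\ell=|F|\,|E|^{h-2}\,|K|=|F|\,|E|^{\gamma(h)}\le |F|^{1+(h-1)D\gamma(h)}\,n^{\gamma(h)} .
$$

**Case $h=5$.** Apply Lemma 3 with $Q$ the least power of $|F|$ such that $Q^2\ge2n$. Then $|U|\ge Q^2/2\ge n$ and $Q^2\le2|F|^2n$. Keep any $n$ of the vectors. Their ambient space has size
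$$
\ell=|F|\,Q^6\le8|F|^7n^3 .
$$

Since $|F|=q^h$, both bounds have the required form.

The parity checks are given by the formulas (3) and (4), and every choice of bases and distinct elements works. For fixed $h$ and $q=O(r)$, all the fields involved have size polynomial in $N$. So the parity-check matrix can be written down in deterministic polynomial time. ∎

**Remark.** The simplification costs only in the constant $C(h)$. Lemma 1 gives $t^t$ where Bézout's theorem gives $t!$, and $D$ was chosen for convenience, so $C(h)$ grows very quickly. The exponent of $n$ is exactly that of [LX], and I do not claim to improve it.
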